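\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Cl{{\rm Cl}}

\title[Fake weighted projective planes of integral degree]
{A short classification of the fake weighted \\
projective planes of integral degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hausen and Kir\'aly's classification of
the fake weighted projective planes of integral degree. It needs
no search for solutions and treats all degrees at once. We also
derive their results on $T$-singularities and $\KK^*$-surfaces.
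\end{abstract}

\maketitle

\section{Introduction}

We reprove the classification, due to Hausen and
Kir\'aly~\cite{HaKi}, of the projective toric surfaces of Picard
number one whose degree $\mathcal{K}^2$ is an integer; the ground
field $\KK$ is algebraically closed and of characteristic zero.
For $b \in \ZZ_{>0}$, let $S(b)$ be the set of all
$u \in \ZZ_{>0}^3$ that solve the
\emph{squared Markov type equation}
\[
(u_0+u_1+u_2)^2 \ = \ bu_0u_1u_2 .
\]

A projective toric surface of Picard number one, or
\emph{fake weighted projective plane}, is determined by the classes
of its three invariant prime divisors. These lie in a group
$K_\mu := \ZZ \oplus \ZZ/\mu\ZZ$ and form the columns of a
\emph{degree matrix}~$Q$; we write $Z(Q)$ for the surface.
The matrices that occur in the classification are
\[
Q(u,\mu,\eta)
\ := \
\begin{bmatrix}
u_0 & u_1 & u_2 \\ \bar 0 & \bar 1 & \bar\eta
\end{bmatrix},
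\qquad
\bar\eta \in \ZZ/\mu\ZZ .
\]
A triple $u \in S(b)$ is \emph{adjusted} if it has the shape and
the ordering shown in the table below, with $x_i \in \ZZ_{>0}$.
The \emph{series} ($a$-$\mu$-$\eta$) consists of the matrices
$Q(u,\mu,\eta)$ with $u \in S(a\mu)$ adjusted.

\begin{theorem}[{\cite[Thm.~1.1]{HaKi}}]
\label{thm:main}
Up to isomorphism, the fake weighted projective planes of integral
degree are exactly the $Z(Q)$ with $Q$ in one of the following
24 series, and the members of {\rm($a$-$\mu$-$\eta$)} have
degree~$a$.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
$b = a\mu$ & adjusted $u \in S(b)$ & series
\\ \hline
$9$ & $(x_0^2,x_1^2,x_2^2)$, \ $x_0 \le x_1 \le x_2$
& (9-1-0), (3-3-2),
\\
& & (1-9-2), (1-9-5), (1-9-8)
\\ \hline
$8$ & $(x_0^2,x_1^2,2x_2^2)$, \ $x_0 \le x_1$
& (8-1-0), (4-2-1), (2-4-1), (2-4-3),
\\
& & (1-8-1), (1-8-3), (1-8-5), (1-8-7)
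\\ \hline
$6$ & $(x_0^2,2x_1^2,3x_2^2)$
& (6-1-0), (3-2-1), (2-3-1), (2-3-2),
\\
& & (1-6-1), (1-6-5)
\\ \hline
$5$ & $(x_0^2,x_1^2,5x_2^2)$, \ $x_0 \le x_1$
& (5-1-0),
\\
& & (1-5-1), (1-5-2), (1-5-3), (1-5-4)
\end{tabular}
\end{center}
Two distinct matrices from these series give isomorphic planes
if and only if both belong to the same one of the three sets
\begin{gather*}
\{Q((1,1,1),9,\eta); \ \eta = 2,5,8\},
\qquad
\{Q((1,1,4),9,\eta); \ \eta = 5,8\},
\\
\{Q((1,1,2),8,\eta); \ \eta = 3,7\}.
\end{gather*}
\end{theorem}

The proof takes up Sections~\ref{sec:markov} to~\ref{sec:proof}
and quotes only basic toric geometry.
We keep two ideas from~\cite{HaKi}, which contains the only other
proof known to us: the classical descent of Markov and
Hurwitz~\cite{Hu}, and the normal form $(\bar 0,\bar 1,\bar\eta)$
of the second row, used before by Hacking and
Prokhorov~\cite[Proof of Thm.~4.1]{HaPro}.
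In~\cite{HaKi}, the end points of the descent are found by searches
through triples with entries up to~$60$. Six congruence lemmas are
then proved by induction, and nine pairs $(a,\mu)$ are treated
separately.

Three observations replace this work.
First, only pairwise coprime triples matter, and for these one
inequality and one divisibility give the end points of the descent;
see Lemma~\ref{lem:initial}.
Second, the admissible $\bar\eta$ can be read off from three minors:
for $b \ne 9$ they are all the units of $\ZZ/\mu\ZZ$; see
Proposition~\ref{prop:normal}.
Third, the exceptional sets are the non-trivial orbits of the
permutations that fix~$u$.

In Section~\ref{sec:sing}, we show that the $k$-th toric fixed point
is at most $T$-singular if and only if $\mu$ divides
$u_k(1+\eta)^2$. This gives the next result without the
series-by-series computation of~\cite[Sec.~5]{HaKi}.

\begin{theorem}[{\cite[Thm.~1.2]{HaKi}}]
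\label{thm:sing}
Each plane from the series
\begin{center}
\upshape
(2-3-1), \ (1-8-1), \ (1-8-5), \ (1-6-1), \
(1-5-1), \ (1-5-2), \ (1-5-3)
\end{center}
has three singular points, exactly one of which is a
$T$-singularity. The planes from the other series are at most
$T$-singular.
\end{theorem}

Section~\ref{sec:kstar} concerns the non-toric, quasismooth,
rational, projective $\KK^*$-surfaces of Picard number one.
Like~\cite{HaKi}, we start from their known equations and their two
toric degenerations~\cite{HHHS,HaKiWr}.
In integral degree, the degenerations yield two matrices from
Theorem~\ref{thm:main}, called a \emph{non-toric, ordered, adjacent
pair}; see Definition~\ref{def:adj}.
We recover~\cite[Thm.~1.3]{HaKi}, with one exception that has to be
added to the uniqueness statement given there.

\begin{theorem}
\label{thm:kstar}
Up to isomorphism, the non-toric, quasismooth, rational, projective
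$\KK^*$-surfaces of Picard number one and integral degree are the
surfaces $X(Q_1,Q_2)$ given by the non-toric, ordered, adjacent
pairs. The pair
\[
\bigl(Q((1,4,5),5,2), \ Q((1,4,5),5,3)\bigr)
\]
and its reverse give isomorphic surfaces. No other two distinct
pairs do.
\end{theorem}

\tableofcontents

\section{Coprime solutions of the squared Markov type equations}
\label{sec:markov}

We determine the shape of the solutions with pairwise coprime
entries. The result is known; see~\cite[Sec.~2]{HaKi}.
McAllister and Williford~\cite[Thm.~5.5]{McWi} also obtain the
minimal solutions, by testing 251 candidates.
That the descent respects squares is used for $b=9$
in~\cite[Sec.~2]{HaKiWr}.
From now on, we write $s := u_0+u_1+u_2$.

\begin{theorem}
\label{thm:markov}
A triple $u \in S(b)$ has pairwise coprime entries if and only if
$b = 9,8,6$ or~$5$. In these cases, the squarefree parts of the
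entries are, up to order,
\[
(1,1,1), \qquad (1,1,2), \qquad (1,2,3), \qquad (1,1,5),
\]
respectively. In particular, exactly one of the triples obtained by
reordering $u$ is adjusted.
\end{theorem}

\begin{lemma}
\label{lem:initial}
Let $u \in S(b)$ have pairwise coprime entries with
$u_0 \le u_1 \le u_2 \le u_0+u_1$. Then $u$ is one of
$(1,1,1)$, $(1,1,2)$, $(1,2,3)$, $(1,4,5)$, and accordingly
$b = 9,8,6,5$.
\end{lemma}

\begin{proof}
If two entries coincide, then $u_0=u_1=1$ and we obtain the first
two triples. Otherwise $u_0<u_1<u_2<2u_1$, and therefore
\[
4u_1u_2 \ < \ s^2 \ < \ (2u_1+u_2)^2
\ = \ 9u_1u_2-(u_2-u_1)(4u_1-u_2) \ < \ 9u_1u_2 .
\]
This means $4 < bu_0 < 9$.
For $b=1$, the pairwise coprime $u_i$ would have product~$s^2$, so
$u_0$ would be a square strictly between $4$ and~$9$.
Hence $b \ge 2$ and $u_0 \le 4$.

Set $t := u_0+u_1-u_2 = s-2u_2$. Then $0 \le t < u_0 \le 4$, and
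$u_2$ divides $t^2$ because it divides~$s^2$.
If $t>0$, then $t+3 \le u_2 \le t^2$ forces $t=3$. This gives
$u = (4,8,9)$, contrary to coprimality.
Thus $t=0$, and the equation reads $4u_2 = bu_0u_1$.
So $u_0u_1$ divides~$4$, which leaves $(1,2,3)$ and $(1,4,5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Let $u \in S(b)$ have pairwise coprime entries, in ascending order.
We prove the claims on $b$ and the squarefree parts by induction
on~$s$. By Lemma~\ref{lem:initial}, we may assume $u_2 > u_0+u_1$.
The monic polynomial
\[
(u_0+u_1+T)^2-bu_0u_1T \ \in \ \ZZ[T]
\]
has the root $u_2$. Its other root $u_2'$ is an integer with
$u_2u_2' = (u_0+u_1)^2$.
Hence $0<u_2'<u_2$, the number $u_2'$ is prime to $u_0u_1$, and it
has the same squarefree part as~$u_2$.
Now apply the induction hypothesis to $(u_0,u_1,u_2') \in S(b)$.

Conversely, let $b \ge 5$, $u \in S(b)$ and
$g := \gcd(u_0,u_1,u_2)$. Then $u/g \in S(gb)$.
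By the equation, a prime dividing two entries of $u/g$ would divide
the sum of all three, and thus also the third.
So $u/g$ has pairwise coprime entries. The first part gives
$gb \le 9$, whence $g=1$.
\end{proof}

\section{Background on degree matrices}
\label{sec:background}

We collect the toric facts that we need; see~\cite{CoLiSc}
and~\cite[Secs.~2,~3]{HHHS}.
The fake weighted projective planes are the toric surfaces $Z(P)$
given by the \emph{generator matrices} $P = [v_0,v_1,v_2]$.
Here the $v_i \in \ZZ^2$ are primitive, generate $\QQ^2$ as a cone
and span the rays of the fan.
For $\{i,j,k\} = \{0,1,2\}$, we have the invariant prime divisors
$D_i$, the fixed points $z(k) \in D_i \cap D_j$ and the
\emph{fake weights} $w_k := |\det(v_i,v_j)|$.
A \emph{degree matrix} $Q=[q_0,q_1,q_2]$ has columns
$q_i = (u_i,\bar\eta_i) \in K_\mu$ with $u_i>0$, any two of which
generate~$K_\mu$. In particular, the $u_i$ are pairwise coprime.

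\begin{construction}
Let $M \subseteq \ZZ^3$ be a lattice of rank two and
$P = [v_0,v_1,v_2]$ a matrix whose rows are a basis of~$M$.
Let $q_i$ be the class of $e_i$ in $K := \ZZ^3/M$.
Then $K/\langle q_i,q_j \rangle$ is $\ZZ$ modulo the entries
of~$v_k$. Hence the $v_k$ are all primitive if and only if any two
of the $q_i$ generate~$K$, and then $K \cong K_\mu$ for some~$\mu$.
The $\ZZ$-parts $u_i$ of the $q_i$ satisfy $\sum u_iv_i = 0$, so
they can be taken positive if and only if the $v_i$ generate $\QQ^2$
as a cone. Thus generator matrices and degree matrices describe the
same lattices~$M$, as row lattices and as kernels respectively.
We set $Z(Q) := Z(P)$.
\end{construction}

\begin{proposition}
\label{prop:toric}
Let $Q$, $Q'$ be degree matrices in $K_\mu$, $K_{\mu'}$ and set
$Z = Z(Q)$.
\begin{enumerate}
\item[(i)]
We have $\Cl(Z) = K_\mu$ with $[D_i] = q_i$ and
$[-\mathcal{K}_Z] = q_0+q_1+q_2$. The local class group of $z(k)$ is
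$K_\mu/\ZZ q_k$, and its order is $w_k = \mu u_k$.
\item[(ii)]
We have $\mathcal{K}_Z^2 = s^2/(\mu u_0u_1u_2)$.
\item[(iii)]
We have $Z \cong Z(Q')$ if and only if some isomorphism
$K_\mu \to K_{\mu'}$ turns $Q$ into $Q'$ up to the order of the
columns.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), see~\cite[Secs.~4.1, 4.2 and Thm.~8.2.3]{CoLiSc}.
By~(i), the divisor $-\mathcal{K}_Z$ is numerically equivalent to
each $(s/u_i)D_i$. Together with $D_0 \cdot D_1 = 1/w_2$,
see~\cite[Sec.~6.4]{CoLiSc}, this gives~(ii).
The acting torus is a maximal torus of the linear algebraic group
${\rm Aut}(Z)$; see~\cite[Sec.~4]{Co}. As maximal tori are conjugate,
two planes are isomorphic if and only if their fans are.
This means that the lattices $M$ agree up to a permutation of the
coordinates, which is~(iii).
\end{proof}

\begin{lemma}
\label{lem:index}
Two elements $(m,\bar\alpha), (n,\bar\beta) \in K_\mu$ with $m>0$
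generate a subgroup of index $\gcd(\mu m, \mu n, m\beta-n\alpha)$.
\end{lemma}

\begin{proof}
The index is that of the lattice spanned by $(m,\alpha)$,
$(n,\beta)$, $(0,\mu)$ in~$\ZZ^2$, that is, the greatest common
divisor of the $2 \times 2$ minors.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first fix the first row and find all second rows. Then we let the
columns be permuted.

\begin{proposition}
\label{prop:normal}
Let $b \in \{9,8,6,5\}$, let $u \in S(b)$ be adjusted and let
$\mu \mid b$.
\begin{enumerate}
\item[(i)]
$Q(u,\mu,\eta)$ is a degree matrix if and only if $\eta$ is prime
to~$\mu$ and, in the case $b=9$ and $\mu>1$, satisfies
$\eta \equiv 2 \bmod 3$.
\item[(ii)]
Up to automorphisms of $K_\mu$, each degree matrix in $K_\mu$ with
first row $u$ equals $Q(u,\mu,\eta)$ for exactly one~$\bar\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
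The $u_i$ are pairwise coprime by Theorem~\ref{thm:markov}.
So, by Lemma~\ref{lem:index}, a matrix with first row $u$ is a degree
matrix if and only if its $2 \times 2$ minors are prime to~$\mu$.
The minors of $Q(u,\mu,\eta)$ are
\[
u_0, \qquad u_0\eta, \qquad u_1\eta-u_2 .
\]
For $b \ne 9$, the shape of $u$ shows that each prime $p \mid b$
divides exactly one of $u_1,u_2$ and does not divide~$u_0$.
Hence $p$ divides none of the minors if and only if $p \nmid \eta$.
For $b=9$, the $u_i$ are coprime squares and $3 \mid s$, so all of
them are $1$ modulo~$3$. The minors are then $1,\eta,\eta-1$
modulo~$3$. This proves~(i).

In both cases we saw that $u_0$ is a unit modulo~$\mu$.
Adding a multiple of the first row to the second, and multiplying
the second row by a unit, are automorphisms of~$K_\mu$.
With the former we achieve $\bar\eta_0 = \bar 0$. The minor
$u_0\eta_1$ is a unit, so with the latter we achieve
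$\bar\eta_1 = \bar 1$. The result is unique, because an automorphism
fixing the generators $q_0,q_1$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The table lists exactly the values $(b,\mu,\bar\eta)$ allowed by
Proposition~\ref{prop:normal}~(i). Thus its members are degree
matrices, and Proposition~\ref{prop:toric}~(ii) gives the degree
$b/\mu = a$.
Conversely, let $Z(Q)$ have degree $a \in \ZZ$. The first row of $Q$
has pairwise coprime entries and lies in $S(a\mu)$ by
Proposition~\ref{prop:toric}~(ii).
By Theorem~\ref{thm:markov}, we have $a\mu \in \{9,8,6,5\}$ and can
make this row adjusted by permuting the columns.
Proposition~\ref{prop:normal} then turns $Q$ into a matrix of the
table.

It remains to find the isomorphisms. Two matrices of the table with
isomorphic planes have the same $\mu$ and, up to order, the same
first row; see Proposition~\ref{prop:toric}~(iii).
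Being adjusted, the first rows are equal. So fix $\mu$ and~$u$.
By Proposition~\ref{prop:normal}~(ii), the stabilizer $G$ of $u$ in
the symmetric group acts on the admissible~$\bar\eta$: permute the
columns and restore the normal form.
By Proposition~\ref{prop:toric}~(iii), the orbits are the
isomorphism classes.

The group $G$ is trivial unless two entries of $u$ coincide.
In that case both equal~$1$, and the third entry $n$ divides
$(n+2)^2$. Hence $u = (1,1,n)$ with $n \in \{1,2,4\}$.
Exchanging the first two columns gives the second row
$(\bar 1,\bar 0,\bar\eta)$, and subtracting this from the first row
restores the normal form.
For $n=1$, we need a second generator of~$G$: we exchange the last
two columns and divide the second row by~$\bar\eta$.
Thus the action is generated by
\[
\bar\eta \ \mapsto \ \bar n-\bar\eta
\qquad \text{and, if } n=1, \qquad
\bar\eta \ \mapsto \ \bar\eta^{-1}.
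\]
Here $b$ is $8$ or $9$, so only $\mu = 4,8,9$ admit more than
one~$\bar\eta$.
For $n=2$, the action is trivial modulo~$4$, and its orbits
modulo~$8$ are $\{\bar 1\}$, $\{\bar 5\}$, $\{\bar 3,\bar 7\}$.
For $n=4$, the orbits modulo~$9$ are $\{\bar 2\}$ and
$\{\bar 5,\bar 8\}$.
For $n=1$, there is the single orbit $\{\bar 2,\bar 5,\bar 8\}$
modulo~$9$.
\end{proof}

\begin{remark}
The count of the series is now explained. Each of $b=8,6,5$
contributes $\sum_{\mu \mid b} \varphi(\mu) = b$ series, where
$\varphi$ is Euler's function, and $b=9$ contributes $1+1+3$.
\end{remark}

\section{A criterion for $T$-singularities}
\label{sec:sing}

We compute the local Gorenstein indices for all series at once.
The \emph{local Gorenstein index} of a point is the order of the
canonical class in its local class group.
A toric fixed point is \emph{at most $T$-singular} if it is a cyclic
quotient of type $\frac{1}{dr^2}(1,dpr-1)$ with $\gcd(p,r)=1$.

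\begin{proposition}
\label{prop:sing}
Let $Q(u,\mu,\eta)$ be a matrix from Theorem~\ref{thm:main} and set
$(\eta_0,\eta_1,\eta_2) := (0,1,\eta)$. Then $z(k)$ has local
Gorenstein index $\mu u_k/g_k$, where
\[
g_k \ := \ \gcd\bigl(\mu u_k, \ \mu s, \ u_k(1+\eta)-s\eta_k\bigr).
\]
Moreover, $z(k)$ is at most $T$-singular if and only if
$\mu \mid u_k(1+\eta)^2$.
\end{proposition}

We use the following well-known test;
compare~\cite[Lemma~5.1]{HaKi}.

\begin{lemma}
\label{lem:T}
A fixed point of a toric surface, with local class group of
order~$n$ and local Gorenstein index~$r$, is at most $T$-singular if
and only if $r^2 \mid n$.
\end{lemma}

\begin{proof}
The point has type $\frac{1}{n}(1,q)$ for some~$q$, and
$r = n/\gcd(n,1+q)$. If $n = dr^2$, then $\gcd(n,1+q) = dr$, so
$1+q = dpr$ with $\gcd(p,r)=1$.
Conversely, the type $\frac{1}{dr^2}(1,dpr-1)$ has class group order
$dr^2$ and index~$r$.
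\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
By Lemma~\ref{lem:index}, the column $q_k$ and the anticanonical class
$(s,\bar 1+\bar\eta)$ generate a subgroup of index $g_k$ in~$K_\mu$.
This gives the first claim. By Lemma~\ref{lem:T}, the point $z(k)$
is at most $T$-singular if and only if $\mu u_k \mid g_k^2$.
Unique factorization shows that
\[
I \ := \ \{x \in \ZZ; \ \mu u_k \mid x^2\}
\]
is an ideal. It contains $\mu u_k$, and it contains $s$ because
$s^2 = a\mu u_0u_1u_2$. Hence $g_k \in I$ if and only if
$u_k(1+\eta) \in I$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Set $e := \mu/\gcd(\mu,(1+\eta)^2)$. By Proposition~\ref{prop:sing},
the point $z(k)$ is at most $T$-singular if and only if $e \mid u_k$.
Outside the seven listed series we have $e=1$.
Within them, $e = 2,3,5$ for $b = 8,6,5$ respectively, so $e$
divides $u_2$ and no other entry of~$u$. Moreover, $\mu>1$ there, so
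all three fixed points are singular.
\end{proof}

\section{Non-toric $\KK^*$-surfaces of integral degree}
\label{sec:kstar}

We prove Theorem~\ref{thm:kstar}. The main step is
Proposition~\ref{prop:pair}, which holds in any degree.
We begin with the presentation of the surfaces
from~\cite[Constrs.~3.1 and~3.5]{HaKiWr}.
For a rational $\KK^*$-surface, \emph{quasismooth} means that all
singularities are cyclic quotients.

\begin{construction}
\label{constr:X}
Take integers $2 \le l_1 \le l_2$ and $d_0,d_1,d_2$ with
$\gcd(l_i,d_i)=1$ for $i=1,2$, such that $w_1 := l_2d_1+l_1d_2$ and
$w_0 := -d_0l_1l_2-w_1$ are positive. For $\{i,j\} = \{1,2\}$, set
\[
P :=
\begin{bmatrix}
-1 & -1 & l_1 & 0 \\ -1 & -1 & 0 & l_2 \\ 0 & d_0 & d_1 & d_2
\end{bmatrix},
\qquad
P_i :=
\begin{bmatrix}
l_i & l_i & -l_j \\ d_i & d_i+d_0l_i & d_j
\end{bmatrix}.
\]
The plane $Z_i := Z(P_i)$ has the fake weights
$(w_0,w_1,-d_0l_i^2)$.
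Let $M \subseteq \ZZ^4$ be the row lattice of $P$ and
$H \subseteq (\KK^*)^4$ the common kernel of the characters in~$M$.
Define
\[
X(P) \ := \ V(T_1T_2+T_3^{l_1}+T_4^{l_2})
\ \subseteq \ (\KK^4 \setminus \{0\})/H,
\qquad
C_m \ := \ X(P) \cap V(T_m).
\]
\end{construction}

We quote the following facts from~\cite[Secs.~4,~5]{HHHS}
and~\cite[Props.~3.2, 3.3, 3.6]{HaKiWr}. They do not involve
integrality of the degree.
\begin{enumerate}
\item[(a)]
Up to isomorphism, the $X(P)$ are exactly the non-toric, quasismooth,
rational, projective $\KK^*$-surfaces of Picard number one.
They are del Pezzo.
\item[(b)]
$X(P)$ degenerates to $Z_1$ and to $Z_2$, and these three surfaces
have the same degree.
\item[(c)]
The curves $C_1,C_2$ are the two one-dimensional orbit closures
through the unique hyperbolic fixed point.
The curves $C_3,C_4$ are the closures of the only one-dimensional
orbits with non-trivial isotropy, of orders $l_1,l_2$.
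The lattice of relations among $[C_1],\ldots,[C_4] \in \Cl(X(P))$
is~$M$.
\end{enumerate}

\begin{remark}
\label{rem:moves}
The row lattices of $P_1$ and $P_2$ are the images of $M$ under
\[
m \mapsto (l_1m_1+m_3,\, l_1m_2+m_3,\, m_4),
\qquad
m \mapsto (l_2m_1+m_4,\, l_2m_2+m_4,\, m_3),
\]
as one sees on the rows of~$P$. For $c \in \ZZ$, consider the
substitutions
\[
\text{(A)} \ \ (d_1,d_2) \mapsto (d_1-cl_1,\, d_2+cl_2),
\qquad
\text{(B)} \ \ (d_1,d_2) \mapsto (-d_1,\, -d_2-d_0l_2).
\]
Substitution~(A) leaves $M$ unchanged. Substitution~(B) exchanges the
first two coordinates of $M$, and hence of its two images.
So neither changes $X(P)$, $Z_1$ or $Z_2$ up to isomorphism.
\end{remark}

\begin{proposition}
\label{prop:pair}
Let $P$ and $P'$ be as in Construction~\ref{constr:X}.
\begin{enumerate}
\item[(i)]
If $Z_2 \cong Z_2'$, then $X(P) \cong X(P')$.
\item[(ii)]
If $X(P) \cong X(P')$ as varieties, then $Z_1,Z_2$ are isomorphic to
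$Z_1',Z_2'$ in some order.
\end{enumerate}
\end{proposition}

\begin{proof}
In~(i), a unimodular matrix $U$ maps the columns of $P_2$ to those
of~$P_2'$. In both planes the third fake weight is strictly the
largest, because $-d_0l_2^2 \ge w_0+w_1$. So the third columns
correspond, and after applying~(B) if necessary we have
$P_2' = UP_2$.
In both matrices, the first column minus the second is a positive
multiple of~$(0,1)$. Hence $U$ fixes $(0,1)$. As $l_2,l_2'>0$, it
follows that $U$ adds a multiple of the first row to the second.
Thus $P'$ arises from $P$ by~(A).

In~(ii), the automorphism groups are linear algebraic, since the
surfaces are del Pezzo. The acting $\KK^*$ are maximal tori, since
the surfaces are non-toric. By conjugacy of maximal tori, there is an
isomorphism that is equivariant up to inversion of~$\KK^*$.
By~(c), it maps $\{C_1,C_2\}$ to $\{C_1',C_2'\}$ and $\{C_3,C_4\}$ to
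$\{C_3',C_4'\}$, and it respects the isotropy orders and the lattices
of relations. The two maps in Remark~\ref{rem:moves} now give the
claim.
\end{proof}

\begin{definition}
\label{def:adj}
In each exceptional set of Theorem~\ref{thm:main}, keep only the
matrix with the smallest~$\eta$. A pair $(Q_1,Q_2)$ of matrices from
the resulting list is a \emph{non-toric, ordered, adjacent pair} if
there is a $P$ as in Construction~\ref{constr:X} with
$Z(Q_i) \cong Z_i$ for $i=1,2$. We then set $X(Q_1,Q_2) := X(P)$.
\end{definition}

By Proposition~\ref{prop:pair}~(i), this surface is well defined up
to isomorphism. The pairs are those of~\cite[Sec.~6]{HaKi}, with the
columns of each matrix put into adjusted order.

\begin{proof}[Proof of Theorem~\ref{thm:kstar}]
The first assertion follows from~(a), (b) and Theorem~\ref{thm:main}.
Suppose that two distinct pairs give isomorphic surfaces.
By Proposition~\ref{prop:pair}~(ii) and Theorem~\ref{thm:main}, they
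are $(Q_1,Q_2)$ and $(Q_2,Q_1)$ with $Q_1 \ne Q_2$.
Let $P$ define the first pair.
The sum of the fake weights of $Z_2$ exceeds that of $Z_1$ by
$-d_0(l_2^2-l_1^2) \ge 0$. The second pair gives the opposite
inequality, so $l_1=l_2=:l$.

Both planes now have the fake weights $w = (w_0,w_1,w_2)$ with
$w_2 = -d_0l^2 = w_0+w_1$, and by~(B) we may assume $w_0 \le w_1$.
Lemma~\ref{lem:initial} shows that $w/\mu$ is $(1,1,2)$, $(1,2,3)$ or
$(1,4,5)$, where $\mu$ divides $8$, $6$ or~$5$ respectively.
Hence $l^2$ divides $16$, $18$ or~$25$, and $l \le 5$.

The numbers $d_1,d_2$ are distinct units modulo~$l$, for otherwise
$P_1$ and $P_2$ would have the same row lattice. This excludes $l=2$.
For $l=3,4$ it gives $l \mid d_1+d_2$. Then $l^2$ divides $w_1$
and~$w_2$, hence also $w_0 = \mu \le 8$, which is impossible.
Therefore $l=5$, $w = (5,20,25)$, $d_0=-1$ and $d_1+d_2=4$.
Using~(A), we arrive at $\{d_1,d_2\} = \{1,3\}$.

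Both choices satisfy the conditions of Construction~\ref{constr:X}.
They differ by exchanging $T_3$ and~$T_4$, so they give isomorphic
surfaces and mutually reverse pairs. For $(d_1,d_2) = (3,1)$, we have
\[
P_1 = \begin{bmatrix} 5 & 5 & -5 \\ 3 & -2 & 1 \end{bmatrix},
\qquad
P_2 = \begin{bmatrix} 5 & 5 & -5 \\ 1 & -4 & 3 \end{bmatrix}.
\]
The corresponding matrices $Q((1,4,5),5,\eta)$ annihilate the second
rows. This gives $\bar\eta = \bar 2$ for $P_1$ and
$\bar\eta = \bar 3$ for~$P_2$.
\end{proof}

\end{document}
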